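\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Dn}{\mathbb{D}^{n+1}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{nntheo}{Theorem}

\title{Extending functions to the ball:\\ a short proof of Seigneur's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Seigneur found a condition on the integral Morse complex which a germ along $\Sn$ must satisfy in order to extend to the ball without critical points. His proof follows the complex through the bifurcations of a path of functions.

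This article gives a short proof which uses no Cerf theory. We lift the extension to a Morse function on $\mathbb{S}^{2n+2}$ and read the condition from the chain map induced by the inclusion of $\Sn$ in this larger sphere.
\end{abstract}

\section{Introduction}

This article is about the following question.

A function $\tilde f$ without critical points is given near the boundary $\Sn$ of the ball, and its restriction $f$ to $\Sn$ is Morse. What must the Morse complex of $f$ look like if $\tilde f$ extends to the whole ball without critical points?

The extension problem was solved by Blank and Laudenbach \cite{BL} for $n=1$ and by Curley \cite{Cur} for $n=2$, and it appears in Arnol'd's list \cite[Problem 1981-8]{A}. In arbitrary dimension, Barannikov \cite{Bar} obtained an obstruction from the Morse complex over a field. Seigneur \cite{Sei} (see also \cite{SeiNote}) obtained one over $\ZZ$, which rules out some germs that Barannikov's does not. We give a new proof of Seigneur's theorem.

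Each critical point of $f$ carries a label:
\begin{itemize}
\item the label is $-$ if $\tilde f$ increases as one enters the ball at this point;
\item the label is $+$ if $\tilde f$ decreases.
\end{itemize}
The labels split the Morse complex as a module into $\ZZ\CC^+\oplus\ZZ\CC^-$, and its boundary operator $\partial$ into four blocks. Let $G(\tilde f)$ be the group of changes of basis which add to each point labeled $+$ a combination of lower points of the same index labeled $-$.

\begin{nntheo}[Seigneur; Theorem \ref{main}, Section \ref{nec}]
Suppose that $\tilde f$ extends to the ball without critical points. Then, for some $M\in G(\tilde f)$, the module $\ZZ\CC^+$ is a subcomplex for $M\partial M^{-1}$, with homology $\ZZ$ in degree $n$ and $0$ in every other degree.
\end{nntheo}

The only earlier proof known to us is the original one, which is an induction over handle slides, crossings, births and deaths. Ours rests on one observation. Compose the extension with the linear projection $\mathbb{S}^{2n+2}\to\Dn$. The result is a Morse function with the same critical points and critical values as $f$. The points labeled $-$ keep their index, while the index of the points labeled $+$ goes up by $n+2$. The inclusion $\Sn\subset\mathbb{S}^{2n+2}$ therefore induces a chain map
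\[
\begin{pmatrix}A&B\end{pmatrix}:\ZZ\CC^+\oplus\ZZ\CC^-\longrightarrow\ZZ\CC^-
\]
to a complex with the homology of a point. Comparing critical values shows that $B$ is unitriangular, and the required matrix is
\[
M=\begin{pmatrix}I&0\\B^{-1}A&I\end{pmatrix}.
\]

The article is organized as follows.

In \textbf{Section 2}, we fix the notation and state the two standard theorems of Morse theory that we use. Both concern closed manifolds.

In \textbf{Section 3}, we state the theorem precisely, prove it by means of two lemmas, and compare the argument with earlier work. No result of \cite{Sei} is used.

\section{Preliminaries}

\subsection{Notation}

We keep the conventions of \cite{Sei}. Homology has integer coefficients.

\begin{itemize}
\item For a Morse function $f$, we write $\CC(f)$ for its critical set and $\CC_k(f)$ for the points of index $k$. The free $\ZZ$-module on $\CC(f)$, graded by the index, is $\ZZ\CC(f)$.
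\item A collar of $\Sn$ in the unit ball $\Dn$ is parametrized by $(x,t)\mapsto(1-t)x$, where $(x,t)\in\Sn\times[0,\varepsilon)$.
\item A \emph{Morse germ} is the germ along $\Sn$ of a smooth function $\tilde f(x,t)$ without critical points, such that $f=\tilde f(\cdot,0)$ is Morse. A \emph{non-critical extension} is a smooth function $F:\Dn\to\RR$ with this germ and without critical points.
\item Given a Morse germ, $\CC(f)$ is the disjoint union of
\[
\CC^+=\{x\in\CC(f):\partial_t\tilde f(x,0)<0\},\qquad
\CC^-=\{x\in\CC(f):\partial_t\tilde f(x,0)>0\}.
\]
An endomorphism $T$ of $\ZZ\CC^+\oplus\ZZ\CC^-$ has blocks $T_{\ell\ell'}:\ZZ\CC^{\ell'}\to\ZZ\CC^{\ell}$.
\item A homomorphism $\ZZ\CC^{\ell'}\to\ZZ\CC^{\ell}$ is \emph{lowering} if it preserves the degree and sends each generator $x$ to a combination of points $y$ with $f(y)<f(x)$. Linear combinations and composites of lowering maps are lowering. A lowering endomorphism is nilpotent.
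\end{itemize}

\subsection{Morse complexes and induced chain maps}

Let $f$ be a Morse function on a closed manifold $V$. An \emph{adapted pseudo-gradient} is a vector field $X$ with $df(X)<0$ off $\CC(f)$, which is the Euclidean gradient of $-f$ in some Morse chart around each critical point. We write $W^u(x,X)$ and $W^s(x,X)$ for the unstable and stable manifolds of $x$. The dimension of the first and the codimension of the second equal the index of $x$, and
\begin{equation}\label{values}
f<f(x)\ \text{ on }W^u(x,X)\setminus\{x\},\qquad
f>f(x)\ \text{ on }W^s(x,X)\setminus\{x\}.
\end{equation}
The field $X$ is \emph{Morse--Smale} if every unstable manifold is transverse to every stable manifold. Orient the unstable manifolds, which co-orients the stable ones. The signed count of orbits between points of consecutive indices then defines the boundary operator $\partial$ of $\ZZ\CC(f)$.

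\begin{theorem}[Morse homology, see \cite{AD}]\label{homology}
Morse--Smale adapted pseudo-gradients exist. For each of them, $(\ZZ\CC(f),\partial)$ is a chain complex whose homology is isomorphic to $H_*(V)$.
\end{theorem}

Let $(V,f,X)$ and $(V',g,Y)$ be two such Morse--Smale triples. A smooth map $h:V\to V'$ is called \emph{transverse} if its restriction to each $W^u(x,X)$ is transverse to each $W^s(y,Y)$.

\begin{theorem}[Induced chain map, {\cite[Section 2]{RV}}]\label{induced}
Let $h$ be transverse. If $x\in\CC_k(f)$ and $y\in\CC_k(g)$, the set $W^u(x,X)\cap h^{-1}(W^s(y,Y))$ is finite. Let $m(x,y)$ be the number of its points, counted with their intersection signs. Then
\[
x\longmapsto\sum_{y\in\CC_k(g)}m(x,y)\,y
\]
defines a chain map $\ZZ\CC(f)\to\ZZ\CC(g)$.
\end{theorem}

This is the usual functoriality of the Morse complex; see also \cite[Appendix A.2]{AS} and \cite{AZ}. It is proved in \cite{RV} in the same way as $\partial^2=0$, by counting the ends of one-dimensional intersections.

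\begin{remark}
The statement in \cite{RV} is for negative gradients, and every adapted pseudo-gradient is one. Indeed, metrics with $\langle X,\cdot\rangle=-df$ exist locally, and a partition of unity preserves this condition.
\end{remark}

\section{The necessary condition}\label{nec}

\subsection{The group \texorpdfstring{$G(\tilde f)$}{G(f)} and statement of the theorem}

\begin{definition}[Seigneur]
For a Morse germ $\tilde f$, the group $G(\tilde f)$ consists of the automorphisms
\[
M=\begin{pmatrix}I&0\\N&I\end{pmatrix}
\]
of $\ZZ\CC^+\oplus\ZZ\CC^-$ in which $N:\ZZ\CC^+\to\ZZ\CC^-$ is lowering.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{Sei}}]\label{main}
Let $\tilde f$ be a Morse germ along $\Sn$ which has a non-critical extension. Let $\partial$ be the boundary operator of any Morse--Smale pseudo-gradient $X$ adapted to $f$. Then there is $M\in G(\tilde f)$ such that:
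\begin{itemize}
\item $(M\partial M^{-1})_{-+}=0$;
\item $\bigl(\ZZ\CC^+,(M\partial M^{-1})_{++}\bigr)$ is a chain complex with homology $\ZZ$ in degree $n$ and $0$ in every other degree.
\end{itemize}
\end{theorem}

\begin{remark}
The conclusion is called property $(\mathcal P)$ in \cite{Sei}. The operator in the second item equals $\partial_{++}-\partial_{+-}N$. It is the one in the introduction and in the proof of \cite{Sei}; the plus sign in Definition 3.3 there is a misprint.
\end{remark}

From now on we fix $\tilde f$, $X$, the orientations of the unstable manifolds of $X$, and a non-critical extension $F$.

\subsection{Lifting the extension to a larger sphere}

Set
\[
\Sigma=\{(z,w)\in\RR^{n+1}\times\RR^{n+2}:|z|^2+|w|^2=1\},\qquad g(z,w)=F(z).
\]
Then $\Sigma$ is a sphere of dimension $2n+2$ and $g$ is a smooth function on it. We identify $\Sn$ with $\Sigma\cap\{w=0\}$, so that $g|_{\Sn}=f$.

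\begin{lemma}\label{lift}
The function $g$ is Morse and $\CC(g)=\CC(f)$. A point of index $k$ for $f$ has index $k$ for $g$ if its label is $-$, and index $k+n+2$ if its label is $+$.
\end{lemma}

\begin{proof}
Where $w\neq0$, the map $\Sigma\to\RR^{n+1}$, $(z,w)\mapsto z$, is a submersion. Since $F$ has no critical point, $g$ has none there.

Parametrize a neighborhood of $\Sn$ in $\Sigma$ by $(x,w)\mapsto(\sqrt{1-|w|^2}\,x,w)$, with $x\in\Sn$ and $w$ small. In these coordinates,
\[
g=\tilde f\bigl(x,1-\sqrt{1-|w|^2}\bigr)
 =f(x)+\tfrac12\,\partial_t\tilde f(x,0)\,|w|^2+O(|w|^4).
\]
Hence $(x,0)$ is critical for $g$ exactly when $x$ is critical for $f$. The Hessian of $g$ at such a point is the direct sum of the Hessian of $f$ and of $\partial_t\tilde f(x,0)\,I_{n+2}$. The second summand is positive definite for the label $-$ and negative definite for the label $+$.
\end{proof}

Choose a Morse--Smale pseudo-gradient $Y$ adapted to $g$. It need not be related to $X$. By Lemma \ref{lift}, the Morse complex of $(g,Y)$ is $\ZZ\CC^-$ in degrees at most $n$, and it is zero in degree $n+1$. Its boundary operator thus restricts to a boundary operator $d$ on $\ZZ\CC^-$, which computes $H_k(\Sigma)$ for $k\le n$ by Theorem \ref{homology}. Consequently
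\begin{equation}\label{point}
H_0(\ZZ\CC^-,d)\simeq\ZZ,\qquad H_k(\ZZ\CC^-,d)=0\quad\text{for }k\neq0.
\end{equation}

\subsection{The chain map of the inclusion}

\begin{lemma}\label{triangular}
For suitable orientations of the unstable manifolds of $Y$, there is a chain map
\[
\phi=\begin{pmatrix}A&I+L\end{pmatrix}:
(\ZZ\CC^+\oplus\ZZ\CC^-,\partial)\longrightarrow(\ZZ\CC^-,d)
\]
in which $A$ and $L$ are lowering.
\end{lemma}

\begin{proof}
We first make the inclusion $\Sn\subset\Sigma$ transverse by a small rotation. For each $x\in\CC(f)$, the map $SO(2n+3)\times W^u(x,X)\to\Sigma$, $(\rho,p)\mapsto\rho(p)$, is a submersion. By Sard's theorem, in the form of parametric transversality, $h=\rho|_{\Sn}$ is transverse for almost every $\rho$. So there are transverse maps $h$ arbitrarily $C^1$-close to the inclusion. Each of them gives a chain map $\phi$ by Theorem \ref{induced}, and $\phi$ takes values in $\ZZ\CC^-$ because it preserves the degree.

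Consider the finitely many pairs $x\in\CC(f)$, $b\in\CC^-$ of the same index with $f(x)\le f(b)$. We claim that, if $h$ is close enough to the inclusion, then for all these pairs
\begin{equation}\label{claim}
W^u(x,X)\cap h^{-1}(W^s(b,Y))\ \text{ is }\
\begin{cases}
\text{empty}&\text{if }x\neq b,\\
\text{a single point}&\text{if }x=b.
\end{cases}
\end{equation}
This proves the lemma. Indeed, it gives $m(b,b)=\pm1$, and we orient $W^u(b,Y)$ so that the sign is $+$. It also shows that every other nonzero coefficient $m(x,b)$ has $f(b)<f(x)$.

To prove \eqref{claim}, fix $\delta>0$ so small that all the sets
\[
D^u(x)=W^u(x,X)\cap\{f\ge f(x)-\delta\},\qquad
D^s(b)=W^s(b,Y)\cap\{g\le f(b)+\delta\}
\]
are compact disks in Morse charts, centered at $x$ and $b$. Take $h$ close enough to the inclusion that $g\circ h\le f+\delta$. If $p$ belongs to the set in \eqref{claim}, then \eqref{values} gives
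\[
f(x)\le f(b)\le g(h(p))\le f(p)+\delta\le f(x)+\delta\le f(b)+\delta .
\]
In particular $p\in D^u(x)$ and $h(p)\in D^s(b)$. The set in \eqref{claim} is therefore $D^u(x)\cap h^{-1}(D^s(b))$.

Now look at the inclusion itself. A point $p\in D^u(x)\cap D^s(b)$ satisfies
\[
f(b)\le g(p)=f(p)\le f(x)\le f(b).
\]
Equality holds throughout, so $p=x=b$ by \eqref{values}. There are two cases.
\begin{itemize}
\item If $x\neq b$, the compact disks $D^u(x)$ and $D^s(b)$ are disjoint. Then $h(D^u(x))$ and $D^s(b)$ are disjoint for $h$ close to the inclusion.
\item If $x=b$, the disks meet only at their common center. Their dimensions are complementary in $\Sigma$, since $b$ has the same index for $f$ and $g$. The Hessian of $g$ is negative definite on $T_bD^u(b)$ and positive definite on $T_bD^s(b)$, so they meet transversally. For $h$ sufficiently $C^1$-close to the inclusion, the inverse function theorem gives exactly one intersection point in a small fixed neighborhood of $b$, and compactness excludes any other.
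\end{itemize}
This proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $\phi$ from Lemma \ref{triangular} and put $B=I+L$. Since $L$ is nilpotent, $B$ is invertible over $\ZZ$, and
\[
N:=B^{-1}A=A-LA+L^2A-\cdots
\]
is lowering. Hence $M=\left(\begin{smallmatrix}I&0\\N&I\end{smallmatrix}\right)$ belongs to $G(\tilde f)$. Put $\partial'=M\partial M^{-1}$. The map
\[
\phi M^{-1}
=\begin{pmatrix}A&B\end{pmatrix}\begin{pmatrix}I&0\\-N&I\end{pmatrix}
=\begin{pmatrix}0&B\end{pmatrix}
\]
is a chain map from $(\ZZ\CC(f),\partial')$ to $(\ZZ\CC^-,d)$. It is surjective and its kernel is $\ZZ\CC^+$. So $\ZZ\CC^+$ is a subcomplex for $\partial'$, which means that $\partial'_{-+}=0$, and we have an exact sequence of complexes
\[
0\longrightarrow(\ZZ\CC^+,\partial'_{++})\longrightarrow(\ZZ\CC(f),\partial')
\longrightarrow(\ZZ\CC^-,d)\longrightarrow0 .
\]
The middle complex is isomorphic to the Morse complex of $f$, so its homology is that of $\Sn$. By \eqref{point}, the long exact sequence gives $H_k(\ZZ\CC^+)\simeq H_k(\Sn)$ for $k\ge1$, and ends with
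\[
0\longrightarrow H_0(\ZZ\CC^+)\longrightarrow H_0(\Sn)\longrightarrow\ZZ\longrightarrow0 .
\]
Thus $H_*(\ZZ\CC^+,\partial'_{++})$ is isomorphic to the reduced homology of $\Sn$, which is $\ZZ$ in degree $n$ and $0$ otherwise.
\end{proof}

\begin{remark}
We did not need the standing assumption of \cite{Sei} that the critical values of $f$ are distinct. Moreover $B\partial'_{--}=dB$, so $(\ZZ\CC^-,\partial'_{--})$ has the homology of a point. This is the companion property $(\mathcal P-)$ of \cite{Sei}.
\end{remark}

\subsection{Comparison with earlier work}

Following Barannikov, Seigneur regards $F$ as a generic path of functions on $\Sn$ ending at a function with two critical points. He shows that property $(\mathcal P)$ is preserved when $\tilde f$ is replaced by $-\tilde f$, and that it survives each of four kinds of handle slide. He then carries it back along the path through crossings, births and deaths. Births and deaths must first be made independent by a lemma of Hatcher and Wagoner, and the extremal indices need a separate treatment. None of these steps occurs above: the pseudo-gradient $X$ is never changed, all indices are treated together, and $M$ is given by a formula.

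Several ingredients of our proof have antecedents.
\begin{itemize}
\item With $w\in\RR$ in place of $w\in\RR^{n+2}$, the function $g$ is the classical double of $F$, discussed for instance in \cite{Lau1}. Iwakura \cite{Iwa} has recently used doubling and gluing to obtain obstructions to non-singular extensions from Euler characteristics and signatures. The projection $\Sigma\to\Dn$ is the standard special generic map, and composing such maps with functions is a familiar device in their study; see \cite{Sae}. On the double, the points of both labels occupy overlapping ranges of degrees. Taking $n+2$ extra variables separates them.
\item Laudenbach \cite{Lau1} built a complex which computes the homology of a manifold with boundary and is generated by the interior critical points and the points labeled $-$. Our $(\ZZ\CC^-,d)$ plays the same role, but it is a piece of an ordinary Morse complex.
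\item The works closest in spirit are \cite{Lau2} and \cite{Pus}. Laudenbach \cite{Lau2} embeds the Morse complex of the boundary in an enlargement of the complex of \cite{Lau1} and obtains a short exact sequence. Pushkar \cite{Pus} associates with a function on a manifold with boundary a pair of cellular complexes, well defined up to changes of basis which are triangular for the order of the critical values. Both rely on Morse theory for manifolds with boundary, which Lemma \ref{lift} allows us to avoid.
\end{itemize}

\end{document}
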